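\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{A Short Existence Proof for Weak Solutions of the
Incompressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary and self-contained proof of a theorem of
E.~Wiedemann (\cite{W}): on the torus of dimension $d\geq2$, every
solenoidal $L^2$ field is the initial value of infinitely many global
weak solutions of the Euler equations whose energy is bounded and tends
to zero. The solutions are built by adding concentrated shear flows, one
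at a time. They are strongly continuous in $L^2$ and come to rest in
finite time.
\end{abstract}

\section{Introduction}
Fix $d\geq2$ and regard $Q=[0,2\pi]^d$ as a torus, so that all functions
of $x$ are periodic. Let $H(Q)$ be the space of divergence-free fields of
mean zero in $L^2(Q;\Real^d)$, and $H_w(Q)$ the same space with its weak
topology. We consider the Euler equations
\[
\partial_tv+\Div(v\otimes v)+\nabla p=0,\qquad \Div v=0,
\]
with the conventions $(v\otimes w)_{ij}=v_iw_j$ and
$(\Div M)_i=\sum_j\partial_jM_{ij}$. By a \emph{weak solution} with
initial value $v_0\in H(Q)$ we mean a field
$v\in L^\infty((0,\infty);H(Q))$ such that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_Q\big(v\cdot\partial_t\phi+v\otimes v:\nabla\phi\big)
\,dx\,dt+\int_Qv_0\cdot\phi(x,0)\,dx=0
\end{equation}
whenever $\phi\in C_c^\infty(Q\times[0,\infty);\Real^d)$ and $\Div\phi=0$.

E.~Wiedemann \cite{W} showed that every $v_0\in H(Q)$ admits infinitely
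many weak solutions in $C([0,\infty);H_w(Q))$ with bounded energy tending
to zero. We prove his theorem in a somewhat stronger form.

\begin{thm}\label{existence}
For each $v_0\in H(Q)$ there are infinitely many weak solutions
$v\in C([0,\infty);H(Q))$ with $v(0)=v_0$ and $v(t)=0$ for $t\geq3$. In
particular, they belong to $C([0,\infty);H_w(Q))$, and their energy
$E(t)=\frac12\int_Q|v(x,t)|^2dx$ is bounded and tends to zero as
$t\to\infty$.
\end{thm}

The proof in \cite{W} constructs a subsolution and then invokes a theorem
of C.~De Lellis and L.~Sz\'ekelyhidi \cite{DS10}, which contains most of
the work; see \cite{BMT} for a generalisation. The simplest substitute for
that theorem known to us is the iteration of J.~Demmel and E.~Wiedemann
\cite[Lemmas 4 and 5]{DW}, who use it to obtain, for all data, a solution
with $E(t)\leq E(0)$. Both iterations preserve a strict pointwise matrix
inequality. In \cite{DW} this is done by cutting space-time into small
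cuboids, freezing a continuous subsolution on each, and inserting a
localised wave adapted to the frozen velocity and to an eigenvector of the
frozen stress. Weak continuity in time is recovered after the limit.

None of these steps occurs below. Our stress need not be positive or
continuous in $x$, and we keep track only of its $L^1$ norm. To remove a
term $a^2\xi\otimes\xi$ from it, we add to the velocity $v$ a single shear
flow $w$ of amplitude $a$ and direction $\xi$, concentrated on thin
layers. Thinness makes $v\otimes w$ small in $L^1$, so the layers need not
move with $v$, and $v$ need not be regular. The iterates converge in
$L^2$ uniformly in time. Apart from mollification, we use only Parseval's
identity and the Riemann--Lebesgue lemma.

The underlying ideas come from earlier work; our contribution is to reduce
them to this short argument. Removing rank-one terms one by one goes back
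to J.~Nash \cite{N}, and iterating on the stress by means of an inverse
divergence to \cite{DS13}. Concentration was introduced by T.~Buckmaster
and V.~Vicol \cite{BV}. Our shear flows are a special case of the Mikado
flows of \cite{DaS}, concentrated as in \cite{MS,CL}; intermittent shear
flows also appear in \cite{RF}. The closest scheme is that of J.~Burczak,
S.~Modena and L.~Sz\'ekelyhidi \cite{BMS} for power-law fluids in
dimension $d\geq3$, whose inductive step has the form of \eqref{stage}
below. A.~Cheskidov, Z.~Zeng and D.~Zhang obtained strong continuity at
$t=0$ by starting from a stress that vanishes there, for Navier--Stokes
with arbitrary $L^2$ data \cite{CZZ24} and for Euler with certain classes
of data \cite{CZZ26}. Formula \eqref{defu} is an explicit variant of the
time-dependent truncation of the nonlinearity in \cite{CZZ24}.

Unlike in \cite{W}, the energy of our solutions does not jump at $t=0$.
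We do not, however, prescribe the energy density as in \cite{DS10}, and we
claim no energy inequality. The case $v_0=0$ shows that $E(t)\leq E(0)$
cannot be added to Theorem \ref{existence}.

\section{Preliminaries}
Vectors and matrices carry the Euclidean norm, so that
$|v\otimes w|=|v||w|$. For a function $f$ on $Q\times[0,1]$ we put
\[
\norm{f}_p=\sup_{0\leq t\leq1}\norm{f(t)}_{L^p(Q)}.
\]
We shall need two standard facts.

First, let $g$ be a continuous $2\pi$-periodic function on $\Real$ with
mean value $\mean g$, let $k\in\Z^d\setminus\{0\}$, and let
$f\in C([0,1];L^1(Q))$. Then, as the integer $n$ tends to infinity,
\begin{equation}\label{average}
\int_Qf(x,t)\,g(nk\cdot x)\,dx\to\mean g\int_Qf(x,t)\,dx
\qquad\text{uniformly in }t.
\end{equation}
For fixed $t$ this is the Riemann--Lebesgue lemma if $g$ is a
trigonometric polynomial, and it follows for all $g$ by uniform
approximation. The convergence is uniform in $t$ because
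$\{f(t):0\leq t\leq1\}$ is compact in $L^1(Q)$ and $g$ is bounded.

Secondly, for $F\in L^2(Q;\Real^d)$ of mean zero, solve $\Delta h=F$ and
set $\A F=\nabla h+(\nabla h)^T$. This matrix field is symmetric, and
\begin{equation}\label{antidiv}
\Div\A F=F+\nabla\Div h.
\end{equation}
Its Fourier coefficients satisfy $|\widehat{\A F}(m)|\leq2|\hat F(m)|/|m|$
for $m\neq0$. By Parseval's identity $\A$ is bounded on $L^2$, and for
every $K\geq1$
\begin{equation}\label{compact}
\norm{\A F}_{L^2}^2\leq C\sum_{0<|m|\leq K}|\hat F(m)|^2
+\frac{C}{K^2}\norm{F}_{L^2}^2,\qquad C=C(d).
\end{equation}

An \emph{approximate solution} is a pair $(v,R)$ consisting of a velocity
$v\in C([0,1];H(Q))$ and a symmetric matrix field $R\in C([0,1];L^1(Q))$,
the \emph{stress}, such that $R(0)=R(1)=0$ and
\begin{equation}\label{reynolds}
\int_0^1\!\!\int_Q\big(v\cdot\partial_t\phi+(v\otimes v+R):\nabla\phi\big)
\,dx\,dt=\Big[\int_Qv\cdot\phi\,dx\Big]_{t=0}^{t=1}
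\end{equation}
for all divergence-free $\phi\in C^\infty(Q\times[0,1];\Real^d)$. This is
the weak form of the statement that $\partial_tv+\Div(v\otimes v+R)$ is a
gradient. We call $v(0)$ and $v(1)$ the \emph{endpoints}. If $R=0$, we
call $v$ a \emph{solution on $[0,1]$}. No sign or smallness condition is
imposed on $R$. In Section \ref{sec:iteration} we prove the following.

\begin{thm}\label{exact}
For every approximate solution there is a solution on $[0,1]$ with the
same endpoints.
\end{thm}

\section{Proof of Theorem \ref{existence}}
We first write down an approximate solution with endpoints $v_0$ and $0$.
Let $S(0)=v_0\otimes v_0$, and for $0<t\leq1$ let $S(t)$ be the standard
mollification of $v_0\otimes v_0$ at the length scale $t^{1/(d+2)}$. Then
$S\in C([0,1];L^1(Q))$, and
\[
\norm{\Div S(t)}_{L^\infty}\leq C\,t^{-\frac{d+1}{d+2}}\norm{v_0}_{L^2}^2,
\]
which is integrable in $t$. Hence, with $\mathbb P$ the orthogonal
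projection of $L^2$ onto $H(Q)$,
\begin{equation}\label{defu}
u(t)=v_0-\int_0^t\mathbb P\Div S(s)\,ds
\end{equation}
is an absolutely continuous curve in $H(Q)$. Put
$\chi(t)=\cos^2(\pi t/2)$ and
\[
\bar v=\chi u,\qquad \bar R=\chi S-\chi'\A u-\bar v\otimes\bar v.
\]
By \eqref{antidiv},
\[
\partial_t\bar v+\Div(\bar v\otimes\bar v+\bar R)
=\chi\,(\Div S-\mathbb P\Div S)+\chi'\,(u-\Div\A u)
\]
is a gradient. Since $\chi(0)=1$ and $\chi(1)=\chi'(0)=\chi'(1)=0$, we have
$\bar R(0)=\bar R(1)=0$, $\bar v(0)=v_0$ and $\bar v(1)=0$, as required.

As $v_0$ was arbitrary, Theorem \ref{exact} provides for every $b\in H(Q)$
a solution $z_b$ on $[0,1]$ with $z_b(0)=b$ and $z_b(1)=0$. If $z$ is a
solution on $[0,1]$, then so is $t\mapsto-z(1-t)$. For any $b\in H(Q)$ we
now set
\[
v(t)=\begin{cases}
z_{v_0}(t),&0\leq t\leq1,\\
-z_{-b}(2-t),&1\leq t\leq2,\\
z_b(t-2),&2\leq t\leq3,\\
0,&t\geq3.
\end{cases}
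\]
The pieces agree at $t=1,2,3$, so $v\in C([0,\infty);H(Q))$. When we add
the identities \eqref{reynolds} for the pieces, the boundary terms at
these times cancel and \eqref{weak} remains. Since $v(2)=b$, different
choices of $b$ give different solutions. \qed

\section{Proof of Theorem \ref{exact}}\label{sec:iteration}
We begin by removing one rank-one term from the stress.

\begin{lem}\label{shear}
Let $(v,R)$ be an approximate solution, let $\xi\in\Z^d$, and let
$a\in C([0,1];L^2(Q;\Real))$ satisfy $a(0)=a(1)=0$. For every $\eps>0$
there is an approximate solution $(\tilde v,\tilde R)$ with the same
endpoints such that
\[
\norm{\tilde v-v}_2\leq\norm{a\xi}_2+\eps,\qquad
\Vert\tilde R-(R-a^2\xi\otimes\xi)\Vert_1\leq\eps.
\]
\end{lem}

\begin{proof}
By cutting off in time and mollifying, we can approximate $a$ in
$\norm{\cdot}_2$ by functions in $C_c^\infty(Q\times(0,1))$, whose squares
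then approximate $a^2$ in $\norm{\cdot}_1$. We may therefore assume that
$a\in C_c^\infty(Q\times(0,1))$.

Since $d\geq2$, there is $k\in\Z^d\setminus\{0\}$ with $k\cdot\xi=0$. Fix a
smooth $2\pi$-periodic function $\psi$ with
\begin{equation}\label{psi}
\mean\psi=0,\qquad\mean{\psi^2}=1,\qquad
2\mean{|\psi|}\,\norm{v\otimes a\xi}_1<\eps.
\end{equation}
Any odd $\psi$ with $\mean{\psi^2}=1$ and sufficiently short support in
$[-\pi,\pi]$ will do, by the Cauchy--Schwarz inequality. Let $\Psi$ be a
primitive of $\psi$, which is again periodic, and write
$\psi_n=\psi(nk\cdot x)$ and $\Psi_n=\Psi(nk\cdot x)$. Both functions are
constant in the direction $\xi$. From now on only $n$ varies, and $O(1/n)$
is meant uniformly on $Q\times[0,1]$.

Define $W=a\psi_n\xi$ and
\[
w=\frac{\Div\big(a\Psi_n(\xi\otimes k-k\otimes\xi)\big)}{n|k|^2}
=W+\frac{\Psi_n}{n|k|^2}\big((k\cdot\nabla a)\xi-(\xi\cdot\nabla a)k\big).
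\]
As the divergence of an antisymmetric matrix field, $w(t)$ lies in $H(Q)$.
Moreover $W$ is bounded independently of $n$, and both $w-W$ and
$\partial_t(w-W)$ are $O(1/n)$. The field
\[
F=\partial_tw+\Div(W\otimes W-a^2\xi\otimes\xi)
\]
has mean zero in $x$, and because $\xi\cdot\nabla\psi_n=0$,
\begin{equation}\label{F}
F=\big(\psi_n\,\partial_ta+(\psi_n^2-1)\,\xi\cdot\nabla(a^2)\big)\xi+O(1/n).
\end{equation}
We set $\tilde v=v+w$ and $\tilde R=R-a^2\xi\otimes\xi-D$, where
\begin{equation}\label{D}
D=\A F+(w\otimes w-W\otimes W)+(v\otimes w+w\otimes v).
\end{equation}
Then
\[
\tilde v\otimes\tilde v+\tilde R
=v\otimes v+R+(W\otimes W-a^2\xi\otimes\xi)-\A F,
\]
so that $\partial_tv+\Div(v\otimes v+R)$ changes by $F-\Div\A F$, which is
a smooth gradient by \eqref{antidiv}. Since $a$, $w$ and $D$ vanish near
$t=0$ and $t=1$, the pair $(\tilde v,\tilde R)$ is an approximate solution
with the same endpoints.

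Now let $n\to\infty$. By \eqref{F}, $F$ stays bounded. By \eqref{average}
with $g=\psi$ and $g=\psi^2-1$, each of its Fourier coefficients tends to
zero uniformly in $t$. As $K$ in \eqref{compact} is arbitrary,
$\norm{\A F}_1\leq C\norm{\A F}_2\to0$. The second term in \eqref{D} is
$O(1/n)$. Finally, $w=W+O(1/n)$ and \eqref{average} with $g=|\psi|$ and
$g=\psi^2$ give
\[
\norm{v\otimes w}_1\to\mean{|\psi|}\,\norm{v\otimes a\xi}_1,
\qquad\norm w_2\to\norm{a\xi}_2.
\]
In view of \eqref{psi}, we have $\norm D_1\leq\eps$ and
$\norm w_2\leq\norm{a\xi}_2+\eps$ for large $n$.
\end{proof}

Let $(v,R)$ be any approximate solution, and let $I$ be the unit matrix.
Then $(v,R+d|R|I)$ is also an approximate solution, since $I:\nabla\phi=0$
in \eqref{reynolds}. With $e_1,\dots,e_d$ the standard basis of $\Real^d$,
expanding the products shows that
\begin{equation}\label{decomposition}
R+d|R|I=\sum_{i,j=1}^d\sum_\pm\frac{|R|\pm R_{ij}}4\,
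(e_i\pm e_j)\otimes(e_i\pm e_j).
\end{equation}
This is a sum of $N=2d^2$ terms $a^2\xi\otimes\xi$, with $\xi=e_i\pm e_j$
and $a=\frac12\sqrt{|R|\pm R_{ij}}$. Each $a$ vanishes at $t=0$ and $t=1$,
satisfies $|a\xi|^2\leq2|R|$, and belongs to $C([0,1];L^2(Q))$ because
$|\sqrt r-\sqrt s|^2\leq|r-s|$. Starting from $(v,R+d|R|I)$, we apply Lemma
\ref{shear} $N$ times in succession, once for each term of
\eqref{decomposition}. Only the $N$ errors are left in the stress, so we
obtain an approximate solution $(v^*,R^*)$ with the same endpoints and
\begin{equation}\label{stage}
\norm{R^*}_1\leq N\eps,\qquad
\norm{v^*-v}_2\leq N\Big(\sqrt{2\norm R_1}+\eps\Big).
\end{equation}

Repeating this step with $\eps=4^{-m}$, $m=1,2,\dots$, produces approximate
solutions $(v^m,R^m)$, all with the given endpoints, such that
\[
\norm{R^m}_1\leq N4^{-m},\qquad\norm{v^{m+1}-v^m}_2\leq C2^{-m}.
\]
Thus $v^m$ converges in $C([0,1];H(Q))$ to a field $z$ with these
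endpoints, and $v^m\otimes v^m+R^m\to z\otimes z$ in $C([0,1];L^1(Q))$.
Passing to the limit in \eqref{reynolds} shows that $z$ is a solution on
$[0,1]$. \qed

\end{document}
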